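\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hst}{\mathfrak h_{\rm st}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cyc}{\sum_{\rm cyc}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ctd}{Ctd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\id}{id}

\begin{document}

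\title[Lifting conjugations to EALAs]{Lifting conjugations to EALAs of type A
without $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a quantum torus and let $E$ be an extended affine Lie algebra with
centreless core $\lsl_\ell(Q)$. We show that conjugation by any
$g\in\GL_\ell(Q)$ lifts to $E$. This gives a short proof of the theorem with
which Chernousov, Neher and Pianzola completed the conjugacy of Cartan
subalgebras. Gaussian elimination over a division ring of Laurent series takes
the place of Quillen's $K$-theory.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the last step in the proof of the following result on
extended affine Lie algebras (EALAs).

\smallskip
{\bf Conjugacy Theorem.} {\it Over an algebraically closed field of
characteristic $0$, any two subalgebras $H$, $H'$ that make a Lie algebra $E$
into an EALA are conjugate under an automorphism of $E$.}
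\smallskip

In nullity $0$ this goes back to Chevalley, and in nullity $1$ to Peterson and
Kac \cite{PK}. The general proof passes through the core $E_c$ and the
centreless core $E_{cc}=E_c/Z(E_c)$, neither of which depends on $H$
\cite{CNPY}. Write $H_{cc}$ for the image of $H\cap E_c$ in $E_{cc}$. There are
three problems to solve.
\begin{itemize}
\item[(A)] Find an automorphism of $E_{cc}$ carrying $H_{cc}$ to $H'_{cc}$.
\item[(B1)] Show that $H$ and $H'$ are conjugate when $H_{cc}=H'_{cc}$.
\item[(B2)] Lift the automorphism found in (A) to $E$.
\end{itemize}
Problem (B1) is settled by \cite[Thm.~7.1]{CNPY}. If $E_{cc}$ is finitely
generated over its centroid (the fgc case), then (A) and (B2) are solved in
\cite{CGP} and \cite{CNPY}. Otherwise $E_{cc}\simeq\lsl_\ell(Q)$ for a quantum
torus $Q$, and \cite{CNP1} solves (A) by a conjugation
$\Int(g)\colon x\mapsto gxg^{-1}$. The remaining problem was settled by
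Chernousov, Neher and Pianzola in \cite{CNP2}, as follows.

\smallskip
{\bf Main Theorem.} {\it Let $Q$ be a quantum torus, $\ell\ge2$ and
$L=\lsl_\ell(Q)$. Problem {\rm (A)} for $L$ has a solution $\Int(g)$,
$g\in\GL_\ell(Q)$, that lifts to every EALA with centreless core $L$.}
\smallskip

Their proof has two parts. They first lift $\Int(g)$ when $g$ is stably
elementary, by embedding $E$ in a larger algebra built on $\lsl_{\ell+m}(Q)$ and
showing that a lift constructed there preserves $E$. They then determine
$K_0(Q)$ and generators of $K_1(Q)$ from Quillen's exact sequence, in order to
make $g$ stably elementary by a diagonal correction. They make no claim about
arbitrary $g$. We show that no correction is needed.

\smallskip
{\bf Lifting Theorem.} {\it Let $E$ be an EALA with $E_{cc}=\lsl_\ell(Q)$, where
$Q$ is a quantum torus and $\ell\ge2$. For every $g\in\GL_\ell(Q)$, the
automorphism $\Int(g)$ lifts to an automorphism of $E$.}
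\smallskip

The Main Theorem follows at once from this and the solution of (A), which we
quote from \cite{CNP1}, as \cite{CNP2} does. The Lifting Theorem itself uses
only the standard structure theory recalled in \S\ref{sec:review}.

The idea is to look for a lift among the isometries of $E$. There is an explicit
candidate, and the invariant form reduces its verification to a single identity
(\S\ref{sec:double}). That identity can be satisfied as soon as the trace of the
$3$-form $(g^{-1}\delta g)^3$ is exact, which amounts to the vanishing of its
constant term. The constant term is additive in $g$ and still makes sense over a
division ring of Laurent series containing $Q$. There $g$ is a product of
elementary and diagonal matrices, and for these the vanishing is immediate
(\S\ref{sec:form}).

Several ingredients are borrowed. Our lifts are special automorphisms in the
sense of \cite[\S1]{CNP2}, and logarithmic derivatives of $g$ appear in
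\cite[\S3]{CNP2}. Related maps occur in the work of Allison and Faulkner on
isotopy \cite{AF}. Formula \eqref{eq:U} and Proposition~\ref{prop:lift} are Lie
algebra analogues of \v{S}evera's description of automorphisms of transitive
Courant algebroids \cite{Se}; see also \cite[Thm.~2.23]{Co} and
\cite[A.4]{SXZ}. The additivity just mentioned is the Polyakov--Wiegmann
identity \cite{PW}, and skew Laurent series are due to Hilbert. For commutative
complex Laurent polynomials, the vanishing of the constant term (a
three-dimensional winding number) is a known consequence of $K$-theory; see
\cite{Re}. Our contribution is to prove this vanishing for quantum tori by
elimination, and to deduce the Lifting Theorem from it.

\medskip
{\em Notation.} The base field $k$ is any field of characteristic $0$. The
symbol $\cyc$ denotes summation over the cyclic permutations of the indices
$1,2,3$.

\section{Double extensions}\label{sec:double}

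\subsection{Definition}\label{def:de}
Let $L$ be a Lie algebra with an invariant symmetric bilinear form $\beta$, let
$D$ be a Lie algebra acting on $L$ by $\beta$-skew derivations, and let $C$ be a
subspace of $D^*$. We call a Lie algebra $E$ with a vector space decomposition
$E=L\oplus C\oplus D$ a {\em double extension} if
\begin{itemize}
\item[(DE1)] $C$ is an ideal, and $E/C$ is the semidirect product $L\rtimes D$;
\item[(DE2)] the form $(l+c+d\mid l'+c'+d')=\beta(l,l')+c(d')+c'(d)$ is
invariant.
\end{itemize}
The trilinear form $\Phi(x,y,z)=([x,y]\mid z)$ on $E$ is then alternating. Since
$C$ is orthogonal to $L\oplus C$, we get from (DE1)
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi(l_1,l_2,l_3)=\beta([l_1,l_2],l_3),\qquad
\Phi(d,l_1,l_2)=\beta(d\cdot l_1,l_2),\\
\Phi(d_1,d_2,l)=0,\qquad \Phi(d_1,d_2,c)=c([d_1,d_2]),\qquad
\Phi(C,E,L\oplus C)=0.
\end{gathered}
\end{equation}

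\subsection{Some isometries}\label{isom}
Call a linear map $a\colon D\to L$ {\em admissible} if $\beta(l,a(\cdot))\in C$
for all $l\in L$. Call an alternating bilinear form $B$ on $D$ {\em admissible}
if $B(d,\cdot)\in C$ for all $d\in D$. For admissible $a$ and $B$, define a
linear map $U=U_{a,B}\colon E\to E$ by
\begin{equation}\label{eq:U}
\begin{gathered}
U(l)=l-\beta(l,a(\cdot)),\qquad U(c)=c,\qquad U(d)=a(d)+\varphi(d)+d,\\
\text{where}\quad
\varphi(d)=-\tfrac12\big(\beta(a(d),a(\cdot))+B(d,\cdot)\big)\in C.
\end{gathered}
\end{equation}
This map is unipotent, hence bijective. It is an isometry: the definitions give
$(Ul\mid Ud)=0=(Ud\mid Ud')$, and the other pairings are visibly unchanged.

\begin{proposition}\label{prop:lift}
Let $E$ be a double extension and let $\alpha$ be an automorphism of $L$
preserving $\beta$. Suppose that $a$ and $B$ are admissible and that, for all
$l\in L$ and $d,d_i\in D$,
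\begin{enumerate}
\item[\rm (a)] $\alpha(d\cdot l)=d\cdot\alpha(l)+[a(d),\alpha(l)]$,
\item[\rm (b)] $a([d_1,d_2])=d_1\cdot a(d_2)-d_2\cdot a(d_1)+[a(d_1),a(d_2)]$,
\item[\rm (c)] $\beta([a(d_1),a(d_2)],a(d_3))=\cyc B([d_1,d_2],d_3)$.
\end{enumerate}
Then $f=U_{a,B}\circ(\alpha\oplus\id_C\oplus\id_D)$ is an automorphism of $E$
that induces $\alpha$ on $(L\oplus C)/C=L$.
\end{proposition}

\begin{proof}
The map $f$ is a bijective isometry preserving $C$ and $L\oplus C$. Conditions
(a) and (b) say that it induces an automorphism of $E/C=L\rtimes D$, so
$[fx,fy]-f[x,y]\in C$ for all $x,y\in E$. It therefore suffices to show that the
alternating form
\[
\Psi(x,y,z)=\Phi(fx,fy,fz)-\Phi(x,y,z)=\big([fx,fy]-f[x,y]\bigm| fz\big)
\]
is zero. The last expression vanishes for $z\in L\oplus C$. As $\Psi$ is
alternating, only $\Psi(d_1,d_2,d_3)$ with $d_i\in D$ remains to be computed.

Put $a_i=a(d_i)$, $\omega=\beta([a_1,a_2],a_3)$ and
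$S=\cyc\beta(d_1\cdot a_2,a_3)$. Expanding with \eqref{eq:Phi}, we find
\[
\Psi(d_1,d_2,d_3)=\omega+S+\cyc\varphi(d_3)([d_1,d_2]).
\]
By (b) and skewness, $\cyc\beta(a([d_1,d_2]),a_3)=2S+3\omega$. By (c),
$\cyc B(d_3,[d_1,d_2])=-\omega$. Hence the sum involving $\varphi$ equals
$-\frac12(2S+3\omega-\omega)=-S-\omega$, and $\Psi=0$.
\end{proof}

\section{Review: quantum tori and EALAs}\label{sec:review}

\subsection{Quantum tori}\label{qt}
A quantum torus is an associative $k$-algebra $Q$ given by invertible generators
$x_1,\dots,x_n$ and relations $x_ix_j=q_{ij}x_jx_i$, where $q_{ij}\in k^\times$
and $q_{ii}=q_{ij}q_{ji}=1$. The monomials
$x^\lambda=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$, $\lambda\in\ZZ^n$, form a
basis. The centre $Z$ is spanned by the central monomials and $[Q,Q]$ by the
others, so $Q=Z\oplus[Q,Q]$ \cite[Prop.~2.44]{BGK}. Define commuting derivations
by $\pa_i(x^\lambda)=\lambda_ix^\lambda$, and put
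\[
W=Z\pa_1\oplus\dots\oplus Z\pa_n\subset\Der_k(Q).
\]
This Lie algebra acts entrywise on $\Mat_\ell(Q)$.

\subsection{The Lie algebra $\lsl_\ell(Q)$}\label{sl}
For $x\in\Mat_\ell(Q)$ let $T(x)$ be the $Z$-component of $\Tr(x)$. The map $T$
is $Z$-linear, commutes with $W$, and satisfies $T(xy)=T(yx)$. Its kernel is
$L=\lsl_\ell(Q)$. Thus $\gl_\ell(Q)=Z\cdot1\oplus L$, and the projection
$p\colon\gl_\ell(Q)\to L$ is a $Z$-linear Lie algebra homomorphism commuting
with $W$. For $\ell\ge2$ the algebra $L$ is a centreless Lie torus, and the
following facts are standard.
\begin{itemize}
\item[(L1)] The centroid $\Ctd(L)$ is $Z$ \cite[\S2]{CNP1}.
\item[(L2)] $\Der_k(L)=\ad(L)\rtimes W$ \cite[9]{Ne1}.
\item[(L3)] Every invariant symmetric bilinear form on $L$ is
$(x,y)\mapsto\eps T(xy)$ for some linear form $\eps\colon Z\to k$
\cite[7.10]{Ne3}.
\end{itemize}

\subsection{The structure of EALAs}\label{eala}
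For the axioms of an EALA see \cite{Ne2} or \cite[\S2]{CNPY}. We need only the
following part of Neher's structure theorem \cite[Thm.~6]{Ne2}, which is also
reviewed in \cite[\S2]{CNPY}.

An EALA $E$ is a double extension $L\oplus C\oplus D$ with $E_c=L\oplus C$,
$Z(E_c)=C$ and $E_{cc}=L$. The algebra $L$, its centroid and the form $\beta$
are graded by a free abelian group $\Gamma$ of finite rank. Moreover
$D=\bigoplus_{\gamma\in\Gamma}D^\gamma$ with
$D^\gamma\subset\Ctd(L)^\gamma\,\mathcal D$, where
$\mathcal D\subset\Der_k(L)$ is the finite-dimensional space of degree
derivations of this grading. Finally, $C$ consists of the linear forms on $D$
that vanish on all but finitely many $D^\gamma$.

When $L=\lsl_\ell(Q)$, the $\Gamma$-grading need not be the one coming from $Q$.
The next lemma makes this irrelevant.

\begin{lemma}\label{lem:normal}
An EALA $E$ with $E_{cc}=L=\lsl_\ell(Q)$ is a double extension
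$L\oplus C\oplus D$, with $E_c=L\oplus C$ and $Z(E_c)=C$, in which
\begin{enumerate}
\item[\rm (a)] $\beta(x,y)=\eps T(xy)$ for a linear form $\eps$ on $Z$;
\item[\rm (b)] $D$ acts on $L$ through a homomorphism $D\to W$,
$d\mapsto\bar d$;
\item[\rm (c)] for every $Z$-linear $u\colon W\to Z$, the form
$d\mapsto\eps u(\bar d)$ lies in $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the decomposition of \ref{eala}. Part (a) is (L3). By (L1), $Z$ is
$\Gamma$-graded. We have $\eps(z)=\beta(zE_{12},E_{21})$, and the matrix units
$E_{12},E_{21}$ have finitely many homogeneous components, so $\eps$ vanishes on
almost all $Z^\gamma$. If $u\colon\Der_k(L)\to Z$ is $Z$-linear, then
$u(D^\gamma)\subset Z^\gamma u(\mathcal D)$ with $u(\mathcal D)$
finite-dimensional. Hence
\begin{equation}\label{eq:fin}
\eps u|_D\in C\qquad\text{for every $Z$-linear } u\colon\Der_k(L)\to Z.
\end{equation}
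By (L2), each $d\in\Der_k(L)$ determines $m(d)\in L$ and $\bar d\in W$ with
$d+\ad m(d)=\bar d$. Both depend $Z$-linearly on $d$, and $d\mapsto\bar d$ is a
homomorphism. So \eqref{eq:fin} gives (c), and shows that $m|_D$ is admissible.

If $m|_D=0$, as happens for the grading coming from $Q$, we are done. In
general, replace the summands $L$ and $D$ by their images under $U_{m,0}$.
Condition (DE2) persists because $U_{m,0}$ is an isometry fixing $C$ pointwise.
Modulo $C$, the summand $L$ is unchanged and $D$ becomes $\{m(d)+d:d\in D\}$.
This is the subalgebra of all elements of $L\rtimes D$ whose action on $L$ lies
in $W$, and it projects isomorphically onto $D$. Thus (DE1) holds, with $d$ now
acting as $\bar d$.
\end{proof}

\section{The form $T\big((g^{-1}\delta g)^3\big)$}\label{sec:form}

\subsection{Differential forms}\label{forms}
Let $\Lambda$ be the exterior algebra over $k$ on generators $e_1,\dots,e_n$. If
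$R$ is an associative algebra with commuting derivations $\pa_1,\dots,\pa_n$,
then $\Omega(R)=R\otimes\Lambda$ is a differential graded algebra under
\[
\delta(r\otimes\eta)=\textstyle\sum_i\pa_i(r)\otimes e_i\eta .
\]
A linear map $t$ on $R$ with $t(xy)=t(yx)$, applied coefficientwise, satisfies
$t(\eta\eta')=(-1)^{rs}t(\eta'\eta)$ for forms of degrees $r$ and $s$. For a
unit $g\in R$ we put $\theta_g=g^{-1}\delta g$. The Leibniz rule gives
$\delta\theta_g=-\theta_g^2$.

\subsection{Laurent series}\label{series}
Let $F_0=k$, and let $F_i$ be the ring of skew Laurent series
$\sum_{r\ge r_0}a_rx_i^r$ over $F_{i-1}$, with $x_ia=\phi_i(a)x_i$. Here the
automorphism $\phi_i$ of $F_{i-1}$ acts termwise by $x_j\mapsto q_{ij}x_j$ for
$j<i$. Each $F_i$ is a division ring, inverses being given by geometric series
\cite[(1.8)]{La}. So $F=F_n$ is a division ring containing $Q$.

The elements of $F$ are formal sums $\sum c_\lambda x^\lambda$. They are
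multiplied by the rules of $Q$, each coefficient of a product being a finite
sum. Order $\ZZ^n$ lexicographically, comparing last coordinates first. Then
every nonzero element of $F$ has a least exponent, and least exponents add under
multiplication.

The $\pa_i$ extend termwise to commuting derivations of $F$. The constant term
$\ct(\sum c_\lambda x^\lambda)=c_0$ satisfies $\ct\circ\,\pa_i=0$. It also
satisfies $\ct(ab)=\ct(ba)$, because $x^{-\lambda}$ is a scalar multiple of
$(x^\lambda)^{-1}$ and so commutes with $x^\lambda$. Therefore
$t=\ct\circ\Tr\colon\Omega(\Mat_\ell(F))\to\Lambda$ is a trace as in
\ref{forms}, and $t\circ\delta=0$.

\begin{lemma}\label{lem:key}
For every $g\in\GL_\ell(F)$ we have $t(\theta_g^3)=0$.
\end{lemma}

\begin{proof}
We first show that $\nu(g)=t(\theta_g^3)$ is additive. For $g,h\in\GL_\ell(F)$
put $u=g^{-1}\delta g$ and $v=(\delta h)h^{-1}$. Then
$\theta_{gh}=h^{-1}(u+v)h$ and $\theta_h=h^{-1}vh$. Also $\delta u=-u^2$ and
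$\delta v=v^2$, so $\delta(uv)=-u^2v-uv^2$. Since $t$ is invariant under cyclic
permutations of three $1$-forms,
\[
\nu(gh)=t(u^3)+t(v^3)+3t(u^2v+uv^2)=\nu(g)+\nu(h).
\]

As $F$ is a division ring, Gaussian elimination shows that $\GL_\ell(F)$ is
generated by the diagonal matrices and the matrices $1+yE_{ij}$ with $i\ne j$.
For $g=1+yE_{ij}$ we have $\theta_g=(\delta y)E_{ij}$, so $\theta_g^2=0$.

For diagonal $g$ it suffices to show that $\ct(\theta_y^3)=0$ for
$y\in F^\times$. Let $\lambda$ be the least exponent of $y$. All exponents in
$\pa_iy-\lambda_iy$ exceed $\lambda$, so all exponents in
$y^{-1}\pa_iy-\lambda_i$ are positive. Hence
$\ct(\theta_y^3)=(\sum_i\lambda_ie_i)^3=0$.
\end{proof}

\begin{proposition}\label{prop:exact}
For every $g\in\GL_\ell(Q)$ there is a $2$-form $b\in\Omega^2(Z)$ with
$T(\theta_g^3)=\delta b$.
\end{proposition}

\begin{proof}
Write $\theta=\theta_g$. We have $\delta T(\theta^3)=-T(\theta^4)$, and this
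vanishes because $T(\theta\,\theta^3)=-T(\theta^3\theta)$. Expand
$T(\theta^3)=\sum_\xi x^\xi\otimes\eta_\xi$, a finite sum over central
monomials, and put $e_\xi=\sum_i\xi_ie_i$. Closedness says that
$e_\xi\eta_\xi=0$ for all $\xi$. If $\xi\ne0$ then $e_\xi\ne0$, as $k$ has
characteristic $0$, and so $\eta_\xi=e_\xi\eta'_\xi$ for some
$\eta'_\xi\in\Lambda^2$. Finally, $\eta_0=t(\theta^3)=0$ by
Lemma~\ref{lem:key}. Take $b=\sum_{\xi\ne0}x^\xi\otimes\eta'_\xi$, summing over
the $\xi$ with $\eta_\xi\neq0$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

\subsection{Proof of the Lifting Theorem}
Write $E=L\oplus C\oplus D$ as in Lemma~\ref{lem:normal}, and let
$g\in\GL_\ell(Q)$. It is enough to lift $\alpha=\Int(g)^{-1}$, which preserves
$\beta$ by \ref{lem:normal}(a).

Taking the $e_i$ dual to the $\pa_i$, we regard forms with coefficients in $Z$
or $\Mat_\ell(Q)$ as alternating $Z$-multilinear maps on $W$. We evaluate them
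on $D$ through $d\mapsto\bar d$, and drop the bar. Thus $\theta=\theta_g$ is the
map $\theta(d)=g^{-1}d(g)$. With $b$ as in Proposition~\ref{prop:exact}, define
\[
a(d)=p(\theta(d)),\qquad B(d_1,d_2)=-\tfrac13\,\eps\, b(d_1,d_2).
\]
Both are admissible by \ref{lem:normal}(c). We check the three conditions of
Proposition~\ref{prop:lift}. The Leibniz rule gives
\begin{align*}
d\cdot(g^{-1}lg)&=g^{-1}(d\cdot l)g-[\theta(d),g^{-1}lg],\\
d_1\cdot\theta(d_2)-d_2\cdot\theta(d_1)
   &=\theta([d_1,d_2])-[\theta(d_1),\theta(d_2)].
\end{align*}
Applying $p$ yields (a) and (b).

For (c), evaluate the equation $T(\theta^3)=\delta b$ at $(d_1,d_2,d_3)$:
\begin{equation}\label{eq:eval}
3\,T\big([\theta(d_1),\theta(d_2)]\,\theta(d_3)\big)
=\cyc\big(d_1\cdot b(d_2,d_3)-b([d_1,d_2],d_3)\big).
\end{equation}
The right side is the usual formula for the differential of a $2$-form; it is
$Z$-trilinear on $W$ and agrees with $\delta b$ on the $\pa_i$. On the left we
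may replace each $\theta(d_i)$ by $a(d_i)$, since the difference is central and
$T$ kills commutators. For $d\in D$ and $z\in Z$, skewness gives
\[
\eps(d\cdot z)=\beta\big(d\cdot(zE_{12}),E_{21}\big)
=-\beta(zE_{12},d\cdot E_{21})=0.
\]
So applying $\frac13\eps$ to \eqref{eq:eval} gives (c), and
Proposition~\ref{prop:lift} provides the lift. \qed

\subsection{Proof of the Main Theorem}
Let $\hst\subset L$ be the space of diagonal matrices of trace $0$ with entries
in $k$. The solution of Problem (A) in \cite{CNP1}, in the form in which it is
used in \cite[\S4]{CNP2}, reads as follows.\footnote{The introduction of
\cite{CNP1} states the result for non-fgc $Q$, the only case the Conjugacy
Theorem needs, while \cite{CNP2} invokes it for arbitrary $Q$. The Lifting
Theorem does not depend on it.}
\begin{quote}
{\it If $(E,H)$ is an EALA with $E_{cc}=\lsl_\ell(Q)$, then
$H_{cc}=\Int(h)(\hst)$ for some $h\in\GL_\ell(Q)$.}
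\end{quote}
Given two EALA structures $(E,H)$ and $(E,H')$, choose such matrices $h$ and
$h'$, and put $g=h'h^{-1}$. Then $\Int(g)$ carries $H_{cc}$ to $H'_{cc}$. By the
Lifting Theorem it lifts to every EALA with centreless core $L$. \qed

\end{document}
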